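# A short self-contained proof of global well-posedness for the one-dimensional hydrodynamic Gross–Pitaevskii equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wegner proved that the one-dimensional hydrodynamic Gross–Pitaevskii equations are globally well-posed in $(1+H^s)\times H^{s-1}$ below the energy of the black soliton, for every real $s\ge1$ and with bounds uniform in time. His proof transfers the Koch–Liao theory of the Gross–Pitaevskii equation through a bilipschitz equivalence of metric spaces. We prove the full theorem without either ingredient, using only the textbook product and composition estimates in $H^s$. A final section, not needed for this, gives a short proof of the bilipschitz equivalence.

## 1. Introduction

Primes denote $x$-derivatives. The hydrodynamic Gross–Pitaevskii system on the line is

$$
\rho_t+2(\rho v)'=0,\qquad v_t=P',\qquad 
P=\Big(\frac{\rho'}{2\rho}\Big)'+\Big(\frac{\rho'}{2\rho}\Big)^2-v^2-2(\rho-1). \tag{hGP}
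$$

It arises from

$$
iq_t+q''=2(|q|^2-1)q \tag{GP}
$$

through the Madelung transform $\rho=|q|^2$, $v=\operatorname{Im}(q'/q)$.

Let $\mathcal Y^s=(1+H^s(\mathbb R;\mathbb R))\times H^{s-1}(\mathbb R;\mathbb R)$, with distance $\theta^s=\|\rho-\tilde\rho\|_{H^s}+\|v-\tilde v\|_{H^{s-1}}$. Let $\mathcal Y^s_+$ be the subset where $\rho>0$. A *solution* on an interval $I\ni0$ is an element of $C(I;\mathcal Y^s_+)$ that satisfies (hGP) in distributions. The energies

$$
E^\sigma=\tfrac12\|q'\|_{H^{\sigma-1}}^2+\tfrac12\|\rho-1\|_{H^{\sigma-1}}^2,\qquad E=E^1,
$$

ignore constant phases, so they are functions of $(\rho,v)$.

**Theorem 1.** *For each $\mu\in(\frac12,1)$ there are $c(\mu),\varepsilon_0(\mu)>0$ with the following property. Let $s\ge1$, and let $\mathcal D\subset\mathcal Y^s_+$ be the set defined by either*

$$
\text{(A)}\quad E<\tfrac43\qquad\text{or}\qquad\text{(B)}\quad E^\mu<\varepsilon_0(\mu).
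$$

*(a) Every datum in $\mathcal D$ has a solution in $C_b(\mathbb R;\mathcal Y^s)$. It conserves $E$, and $\inf_{t,x}\rho>0$. In case (B), $E^\mu(t)\le c(\mu)E^\mu(0)$ for all $t$.*

*(b) Every solution with the same datum, on any interval, coincides with this one.*

*(c) The solution map $\mathcal D\to C([-T,T];\mathcal Y^s)$ is continuous for every $T$.*

### Previous work

Mohamad [M] proved well-posedness for integer $s$ until vacuum appears. Theorem 1 is due to Wegner [W, Theorem 1.9], who states uniqueness among solutions obeying the energy conditions in (a). His is the only proof of the full statement that I know, and the recent paper [HSW] refers to it for this result.

That proof has two large components. The first is the theorem of Koch and Liao [KL1, KL2] that (GP) is globally well-posed, with uniform bounds on $E^s$, in the metric

$$
d^s(q,p)^2=\int_{\mathbb R}\inf_{|\lambda|=1}\|\operatorname{sech}(\cdot-y)(\lambda q-p)\|_{H^s}^2\,dy .
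$$

The relevant range is treated in the 83-page paper [KL1], using a renormalized transmission coefficient. The second component is the local bilipschitz equivalence of $d^s$ and $\theta^s$ [W, Theorem 1.6]. The proof also uses a variational argument to exclude vacuum and a separate uniqueness theorem for (GP).

### What is new

Our contribution is a proof that uses none of these results. It rests on three observations.

1. The low frequencies of $v$ can be placed in a time-independent unimodular factor, which becomes a parameter in a contraction on $H^s$. As a multiplier, this factor depends *strongly* continuously on the data. That suffices, so no metric on wave functions is needed.

2. The phase of an arbitrary solution can be recovered by integrating in time rather than in space. The resulting wave function lies in the space of the contraction, which gives uniqueness.

3. The energy has a conserved deformation $Q(h)+S(h)$, where $Q$ is an explicit quadratic form and $S$ is a series of averages of products of translates of $q$. We estimate $S$ by Hölder's inequality and integration by parts, at integer regularities only. It costs one derivative less than $Q$, so induction gives uniform bounds for every real $s\ge1$.

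Several underlying ideas are known. Solving (GP) as a Sobolev perturbation of a background is standard [Ga, Gé, KL1]. The threshold $4/3$ appears in [BGS], and we obtain it by the Modica–Mortola (Bogomolny) trick. The Riccati equation of §4 goes back to Zakharov and Shabat [ZS]; see [LW, Kl] for recent uses with nondecaying solutions. Differencing and integrating a conserved series in the spectral parameter is the method of Killip, Vişan and Zhang [KVZ]; see also [KT]. We recover only the part of the Koch–Liao bounds that Theorem 1 requires.

### Tools

We write $\|\cdot\|_p$ for the $L^p(\mathbb R)$ norm and use the unitary Fourier transform. For $s>\frac12$ we use three standard facts.

- **(F1)** $H^s$ embeds in $C_0(\mathbb R)$, and $\|fg\|_{H^s}\lesssim\|f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|g\|_\infty$.
- **(F2)** Multiplication is bounded from $H^s\times H^\sigma$ and from $C_b^{\lceil s\rceil}\times H^\sigma$ to $H^\sigma$, for $|\sigma|\le s$.
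- **(F3)** If $F$ is smooth and $F(0)=0$, then $f\mapsto F(f)$ is Lipschitz on bounded subsets of $H^s$. Here $f$ may be vector-valued, and $F$ need only be smooth near a fixed compact set containing the ranges.

For (F1) and the composition bound, see [T, Lemmas A.8 and A.9]. The Lipschitz form (F3) follows by the mean value formula. Fact (F2) follows from (F1) and the Leibniz rule by duality and interpolation.

## 2. The wave function

For real $a\in H^{s+1}$ put $g_a(x)=\exp(i\int_0^xa)$. We consider wave functions

$$
q=g_a(1+u),\qquad u\in H^s. \tag{1}
$$

If $q$ has no zeros, its Madelung transform is

$$
\rho=|1+u|^2,\qquad v=a+\operatorname{Im}\frac{u'}{1+u}. \tag{2}
$$

Conversely, every $(\rho,v)\in\mathcal Y^s_+$ arises in this way from

$$
a=(1-\partial_x^2)^{-1}v,\qquad u=\sqrt\rho\,e^{-ia'}-1. \tag{3}
$$

By (F2) and (F3), the maps (2) and (3) are continuous.

If $a_n\to a$ in $H^{s+1}$, then $g_{a_n}$ is bounded in $C_b^{\lceil s\rceil}$ and converges to $g_a$ in $C^{\lceil s\rceil}_{\rm loc}$. By (F2) and the density of $C_c^\infty$,

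$$
(a,f)\mapsto g_a^{\pm1}f\quad\text{is continuous from }H^{s+1}\times H^\sigma\text{ to }H^\sigma,\qquad 0\le\sigma\le s. \tag{4}
$$

**Lemma 2.** *If $q$ has the form (1) with $s\ge1$, then $\|q\|_\infty\le C(E)$. If $E<\frac43$, then also $|q|\ge\delta(E)>0$.*

*Proof.* Let $V(r)=\frac13(1-r)^2(2+r)$, so that $dV/dr=r^2-1$. Since $V(|q|)$ vanishes at $\pm\infty$, every $x$ satisfies

$$
2V(|q(x)|)\le\int|q'|\,|\rho-1|\le E.
$$

Now use $V(r)\to\infty$ as $r\to\infty$, and $2V(0)=\frac43$. ∎

**Proposition 3.** *Let $s\ge1$. For each $(a,u_0)\in H^{s+1}\times H^s$ there is $u\in C(\mathbb R;H^s)$ with $u(0)=u_0$ such that (1) solves (GP) and conserves $E$. It is unique in $C(I;H^1)$ on every interval $I\ni0$. It depends continuously on $(a,u_0)$ in $C([-T,T];H^s)$.*

*Proof.* Since $g_a''=(ia'-a^2)g_a$, Duhamel's formula for $g_au$ turns (GP) into

$$
u(t)=U_a(t)u_0-i\int_0^tU_a(t-t_1)N_a(u(t_1))\,dt_1,
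$$

where

$$
U_a(t)=g_a^{-1}e^{it\partial_x^2}g_a,\qquad N_a(u)=2(|1+u|^2-1)(1+u)+a^2-ia'.
$$

The operators $U_a(t)$ are bounded on $H^s$, uniformly for $t\in\mathbb R$ and bounded $a$. By (4), $U_a(t)f$ is jointly continuous in $(a,t,f)$. The map $N_a$ is polynomial on the algebra $H^s$. The contraction principle with parameters therefore gives local existence, uniqueness and continuous dependence, on a time interval determined by the norms of $a$ and $u_0$.

By (F1), $\|N_a(u)\|_{H^s}\le C(\|u\|_\infty)\|u\|_{H^s}+C(a)$. By Gronwall's inequality, the solution continues in $H^s$ as long as $\|q\|_\infty$ stays bounded. In particular, its lifespan is independent of $s$.

Thus $a,u_0\in H^\infty=\bigcap_kH^k$ give a solution $u$ that is smooth in time with values in $H^\infty$. For such solutions,

$$
\frac{dE}{dt}=\operatorname{Re}\int\bar q_t\big(-q''+2(\rho-1)q\big)=\operatorname{Re}\int i|q_t|^2=0.
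$$

By (4), $q'=g_a(u'+ia(1+u))\in H^{s-1}$ and $\rho-1\in H^s$ depend continuously on $(a,u)$. So all solutions conserve $E$, by approximation. Lemma 2 now shows that they are global. Finitely many applications of the local result give continuous dependence on $[-T,T]$. ∎

We call $q$ *smooth* if $a,u\in H^\infty$. The proof shows that smooth solutions approximate every solution, with convergence of $q'(t)$ in $H^{s-1}$ and of $\rho(t)-1$ in $H^s$.

## 3. Existence and uniqueness for (hGP)

**Proposition 4.** *Let $s\ge1$ and $(\rho_0,v_0)\in\mathcal Y^s_+$. Define $(a,u_0)$ by (3), and let $q$ be given by Proposition 3. If $q$ has no zeros, its Madelung transform solves (hGP). Conversely, every solution of (hGP) with this datum is the Madelung transform of $q$ on its interval of existence.*

*Proof.* Let $\mathcal X=C(I;H^1_{\rm loc})\cap C^1(I;H^{-1}_{\rm loc})$. The chain rule holds in $\mathcal X$: mollify in $x$, and pass to the limit using the continuity of multiplication $H^1_{\rm loc}\times H^{-1}_{\rm loc}\to H^{-1}_{\rm loc}$. Hence, if $\ell=\frac12\log\rho+i\phi\in\mathcal X$, $q=e^\ell$ and $v=\phi'$, then

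$$
\begin{aligned}
\frac{iq_t+q''-2(\rho-1)q}{q}&=i\ell_t+\ell''+(\ell')^2-2(\rho-1)\\
&=P-\phi_t+i\,\frac{\rho_t+2(\rho v)'}{2\rho}.
\end{aligned} \tag{5}
$$

The solution from Proposition 3 belongs to $\mathcal X$. If it has no zeros, it has a continuous logarithm, which belongs to $\mathcal X$ by the chain rule. Then (5) gives (hGP).

Conversely, let $(\rho,v)$ be any solution on $I$. The density is bounded below on compact time intervals, and $L^1\subset H^{-1}$, so $P\in C(I;H^{-1})$. Put

$$
\psi(t)=-a'+\int_0^tP(t_1)\,dt_1\in C^1(I;H^{-1}).
$$

The second equation of (hGP) and $v_0=a-a''$ give $\psi'=v-a\in C(I;L^2)$. Hence $\psi\in C(I;H^1)$. The first equation gives $\rho\in\mathcal X$.

Now (5), with $\phi=\int_0^xa+\psi$, shows that $g_a\sqrt\rho\,e^{i\psi}$ solves (GP). The function $\sqrt\rho\,e^{i\psi}-1$ lies in $C(I;H^1)$ and equals $u_0$ at time zero. By Proposition 3 it equals $u$. ∎

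With Lemma 2, this already proves case (A) of Theorem 1, except for boundedness as $|t|\to\infty$. The next two sections supply that bound and case (B).

## 4. A conserved deformation of the energy

In this section $q$ is smooth and $h$ is a small real number of either sign. Put

$$
m=\|\rho-1\|_2,\qquad Q(h)=\int\frac{|\widehat{q'}(\xi)|^2}{1+h^2\xi^2}\,d\xi .
$$

Since $\min(4,y^2z)\le(4+y^2)z/(1+z)$ for $z\ge0$, Plancherel's theorem gives

$$
\|q(\cdot+hy)-q\|_2^2\le(4+y^2)h^2Q(h). \tag{6}
$$

Let $Rf(x)=\int_0^\infty f(x+hy)e^{-y}dy$, so that $(1-h\partial_x)Rf=f$. Define

$$
W_1=Rq,\qquad W_n=R\Big(\bar q\sum_{j=1}^{n-1}W_jW_{n-j}\Big). \tag{7}
$$

Unfolding the recursion writes $W_n$ as a sum of at most $4^{n-1}$ terms (a Catalan number). Each term contains $n$ factors $q$, $n-1$ factors $\bar q$, and $2n-1$ operators $R$. Each factor is translated by $h$ times the sum of the integration variables of the operators acting on it. Therefore

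$$
\bar qW_n(x)=\int\prod_{j=1}^n\bar q(x+hy_{2j-1})\,q(x+hy_{2j})\,d\nu_n(y), \tag{8}
$$

where $\nu_n$ is a positive measure on $[0,\infty)^{2n}$ independent of $q$ and $h$. With $|y|=\max_j|y_j|$, it satisfies

$$
\int e^{|y|/2}d\nu_n\le4^{n-1}2^{2n-1}\le16^n. \tag{9}
$$

Note that $\nu_1=\delta_0\otimes e^{-y}dy$ and that $\nu_2$ has mass one.

To make the products integrable in $x$, write $q_j=q(x+y_j)$ and set

$$
G_n(y)=\int\Big[\operatorname{Re}(\bar q_1q_2\cdots\bar q_{2n-1}q_{2n})-1-\frac12\sum_{j=1}^{2n}(|q_j|^2-1)\Big]dx. \tag{10}
$$

Our conserved quantity is

$$
K(h)=\sum_{n\ge1}(-h^2)^{n-2}\int G_n(hy)\,d\nu_n(y).
$$

Since $G_1(y)=-\frac12\|q_1-q_2\|_2^2$ and $\int_0^\infty e^{-y}\cos(hy\xi)\,dy=(1+h^2\xi^2)^{-1}$, the first term is $Q(h)$. Thus

$$
K(h)=Q(h)+S(h),
$$

where $S$ is the sum over $n\ge2$. This formula also makes sense at $h=0$, where $S(0)=G_2(0)=m^2$ and $K(0)=2E$.

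**Lemma 5.** *(a) If $\|q\|_\infty\le M$ and $|h|\le h_0(M)$, the series and its integrals converge absolutely, and*

$$
|S(h)-m^2|\le\tfrac12\big(Q(h)+m^2\big).
$$

*(b) If $k\ge1$ is an integer and $\|q\|_\infty+m+\|q'\|_{H^{k-1}}\le M$, then $\|S\|_{C^{2k}[-h_0,h_0]}\le C$, where $h_0>0$ and $C$ depend only on $k$ and $M$.*

*Proof.* (a) Substitute $q_j=q+\Delta_j$ in (10). The integrand becomes

$$
\big[\rho^n-1-n(\rho-1)\big]+(\rho^{n-1}-1)\sum_j\operatorname{Re}(\bar q\Delta_j)+\big[\text{terms with at least two factors }\Delta_j,\bar\Delta_j\big]. \tag{11}
$$

With $\Delta=\max_j\|\Delta_j\|_2$, the three parts have $L^1$ norms at most $C^nm^2$, $C^nm\Delta$ and $C^n\Delta^2$. By (6), for $|h|\le1$,

$$
|G_n(0)|\le C^nm^2,\qquad |G_n(hy)-G_n(0)|\le C^n(1+|y|^2)\,|h|\,\big(Q(h)+m^2\big).
$$

Summing with (9) gives $|S(h)-m^2|\le C|h|(Q(h)+m^2)$ for small $h$.

(b) Each $\Delta_j$ depends smoothly on $y_j$ in $L^2\cap L^\infty$. So (11) shows that $G_n$ is smooth, that it may be differentiated under the integral sign, and that $|G_n(0)|+|\nabla G_n(0)|\le C^n$. We claim that

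$$
|\partial^\alpha G_n(y)|\le C^n\qquad\text{for all }y\text{ and }2\le|\alpha|\le2k. \tag{12}
$$

Let $l=|\alpha|$. A common shift of the $y_j$ leaves $G_n$ unchanged, so $\partial_jG_n=-\sum_{i\ne j}\partial_iG_n$. At most one $\alpha_j$ exceeds $\lceil l/2\rceil$, and we use this identity to move the excess derivatives to the other variables. We obtain at most $(2n)^k$ terms $\pm\partial^\beta G_n$, with $|\beta|=l$ and all $\beta_j\le\lceil l/2\rceil\le k$.

Since $\lceil l/2\rceil<l$, each $\partial^\beta$ involves at least two different variables. It therefore annihilates everything in (10) except the product. Estimate the two most differentiated factors in $L^2$. Each remaining factor carries at most $2k/3$, hence at most $k-1$, derivatives, and is bounded in $L^\infty$. This proves (12).

It follows that $h\mapsto G_n(hy)$ has norm at most $C^n(1+|y|)^{2k}$ in $C^{2k}[-1,1]$. By (9), the series for $S$ converges in $C^{2k}[-h_0,h_0]$ for small $h_0$, with the stated bound. ∎

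**Lemma 6.** *Let $q$ be a smooth solution of (GP) with $|q|\le M$ on a time interval. For $|h|\le h_0(M)$, $K(h)$ is constant on that interval.*

*Proof.* We may assume that the interval is compact and that $0<|h|M\le\frac14$. Put $\tau=1/h$ and

$$
w=\tau\sum_{n\ge1}(-h^2)^nW_n .
$$

We have $|W_n|\le4^{n-1}M^{2n-1}$, and each derivative in $t$ or $x$ costs only a factor $Cn$. So $w$ is smooth with bounded derivatives, and $|w|\le\frac43|h|M$. In particular $|2\bar qw|\le|\tau|/6$.

The recursion (7) says $w=-hR(q-\bar qw^2)$, which gives the Riccati equation

$$
w'=\tau w+q-\bar qw^2. \tag{13}
$$

Let $\Lambda=\partial_x-\tau+2\bar qw$. From (13) and its derivatives,

$$
\Lambda w_t=q_t-\bar q_tw^2,\qquad \Lambda w'=q'-\bar q'w^2,\qquad \Lambda w=q+\bar qw^2,
$$

$$
\Lambda(q'+\bar q'w^2)=q''+\bar q''w^2-\tau(q'-\bar q'w^2)+2\rho'w.
$$

Hence $B=\tau w'+q'+\bar q'w^2-2(\rho-1)w$ satisfies, by (GP),

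$$
\Lambda B=q''+\bar q''w^2-2(\rho-1)(q+\bar qw^2)=-i\Lambda w_t.
$$

Nonzero solutions of $\Lambda f=0$ grow exponentially in one direction, while $w_t-iB$ is bounded. So $w_t=iB$. Using (GP) and (13) once more,

$$
(\bar qw)_t=i\big(\tau\bar qw'+\bar qq'+\bar q\bar q'w^2-\bar q''w\big)=i\big[(\tau\bar q-\bar q')w+\rho\big]'.
$$

Taking real parts, and adding the mass conservation law of (GP), we have

$$
\partial_t\operatorname{Re}(\bar qw)=-\partial_x\operatorname{Im}\big[(\tau\bar q-\bar q')w\big],\qquad \partial_t\rho=-2\partial_x\operatorname{Im}(\bar qq').
$$

Both fluxes are bounded and vanish as $|x|\to\infty$. Indeed $q'\to0$ and $|q|\to1$, so the products in (8) tend to $1$, and $\operatorname{Im}(\bar qw)\to0$ by dominated convergence.

By (8) and (10), $K(h)$ is the integral of a density of the form

$$
\tau^3\operatorname{Re}(\bar qw)+\kappa*\rho+\text{constant},
$$

where $\kappa$ is a finite signed measure independent of time. This density is integrable by Lemma 5(a). It obeys a conservation law whose flux is bounded and vanishes at infinity. Integrate that law over $[t_1,t_2]\times[-L,L]$ and let $L\to\infty$. ∎

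## 5. Uniform bounds and proof of Theorem 1

**Proposition 7.** *Let $q$ be a solution from Proposition 3.*

*(a) If $E^s(0)\le r$, then $\sup_t\|q'(t)\|_{H^{s-1}}\le C(s,r)$.*

*(b) For $\frac12<\mu<1$ there are $c(\mu),\varepsilon_0(\mu)>0$ such that $E^\mu(0)<\varepsilon_0(\mu)$ implies $E^\mu(t)\le c(\mu)E^\mu(0)$ and $\|\rho(t)-1\|_\infty\le\frac12$ for all $t$.*

*Proof.* By approximation we may assume that $q$ is smooth.

(a) The case $s=1$ is conservation of energy. Let $k<s\le k+1$ with $k\ge1$ an integer, and assume the result for $k$. By this assumption, Lemma 2 and conservation of energy, Lemma 5(b) applies uniformly in time. By Lemma 6,

$$
D(h):=Q(h;t)-Q(h;0)=S(h;0)-S(h;t).
$$

The first expression is even in $h$. The second is bounded in $C^{2k}[-h_0,h_0]$, uniformly in $t$. By Taylor's theorem, $D(h)$ is a polynomial in $h^2$ of degree less than $k$, plus $O(h^{2k})$. A $k$-th difference in $h^2$ removes the polynomial:

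$$
\sum_{j=0}^k(-1)^j\binom kjD(\sqrt j\,h)=O(h^{2k}),\qquad 0<h\le h_1:=h_0/\sqrt k.
$$

On the other hand, partial fractions give, for $z\ge0$,

$$
\sum_{j=0}^k(-1)^j\binom kj\frac1{1+jz}=\frac{k!\,z^k}{(1+z)\cdots(1+kz)}\sim\min(1,z)^k.
$$

Taking $z=h^2\xi^2$, we obtain, uniformly in $t$,

$$
\int\min(1,h|\xi|)^{2k}|\widehat{q'}(t,\xi)|^2d\xi\lesssim\int\min(1,h|\xi|)^{2k}|\widehat{q'}(0,\xi)|^2d\xi+h^{2k}. \tag{14}
$$

If $s=k+1$, divide (14) by $h^{2k}$ and let $h\to0$. If $s<k+1$, integrate (14) against $h^{1-2s}dh$ on $(0,h_1)$. Since $0<s-1<k$, the last term is integrable, and

$$
\int_0^{h_1}\min(1,h|\xi|)^{2k}h^{1-2s}dh\lesssim|\xi|^{2s-2},
$$

with the reverse inequality for $|\xi|\ge1/h_1$. In both cases this bounds the high frequencies of $q'(t)$ in $H^{s-1}$. The energy bounds the low frequencies.

(b) We start with a fixed-time estimate. Plancherel's theorem gives

$$
\|f'\|^2_{H^{\mu-1}}\sim\int_0^1\|f(\cdot+y)-f\|_2^2\,y^{-1-2\mu}dy.
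$$

Increments of $\rho$ are at most $2\|q\|_\infty$ times those of $q$, so $\|\rho'\|_{H^{\mu-1}}\lesssim\|q\|_\infty\|q'\|_{H^{\mu-1}}$. With (F1) this yields

$$
\|\rho-1\|_{H^\mu}\lesssim(1+\|q\|_\infty)\sqrt{E^\mu}\lesssim(1+\|\rho-1\|_{H^\mu})\sqrt{E^\mu}.
$$

For small $E^\mu$ the norm on the right can be absorbed. So there is $\varepsilon_1(\mu)>0$ such that

$$
E^\mu\le\varepsilon_1\quad\Longrightarrow\quad m^2\lesssim E^\mu\ \text{ and }\ \|\rho-1\|_\infty\le\tfrac12. \tag{15}
$$

Suppose $E^\mu(0)\le\varepsilon_1$. Let $J$ be the largest interval containing $0$ on which $\|q(t)\|_\infty\le2$; it is closed. On $J$, Lemmas 5(a) and 6 give

$$
Q(h;t)+m(t)^2\le3\big(Q(h;0)+m(0)^2\big),\qquad 0<h\le h_0(2).
$$

Integrate against $h^{1-2\mu}dh$, using $\int_0^{h_0}h^{1-2\mu}(1+h^2\xi^2)^{-1}dh\sim(1+\xi^2)^{\mu-1}$. With (15) at time zero, we get

$$
E^\mu(t)\le\|q'(t)\|^2_{H^{\mu-1}}+m(t)^2\le c(\mu)E^\mu(0)\qquad(t\in J),
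$$

where we may take $c(\mu)\ge1$. Set $\varepsilon_0=\varepsilon_1/c(\mu)$. If $E^\mu(0)<\varepsilon_0$, then (15) gives $\|\rho-1\|_\infty\le\frac12$ on $J$. So $J$ is also open, and $J=\mathbb R$. ∎

It remains to convert bounds on $q$ into bounds on $(\rho,v)$.

**Lemma 8.** *Let $s>\frac12$, $|q|\ge\delta>0$ and $\|q\|_\infty+\|q'\|_{H^{s-1}}+\|\rho-1\|_2\le M$. Then $\|\rho-1\|_{H^s}+\|v\|_{H^{s-1}}\le C(s,\delta,M)$.*

*Proof.* Split $q$ by a smooth frequency cutoff. The low part is bounded in $C_b^{\lceil s\rceil}$ and the high part in $H^s$. By (F2), $\bar qq'=\frac12\rho'+i\rho v$ is bounded in $H^{s-1}$. So $\rho-1$ is bounded in $H^s$, and by (F3) so is $\rho^{-1}-1$. Then (F2) bounds $v=\rho^{-1}(\rho v)$. ∎

**Proof of Theorem 1.** Given a datum in $\mathcal D$, define $(a,u_0)$ by (3) and take the global solution $q$ of Proposition 3. It conserves $E$ and is bounded by Lemma 2. It is bounded away from zero, by Lemma 2 in case (A) and by Proposition 7(b) in case (B). The latter also gives the bound on $E^\mu$.

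By Proposition 4, the Madelung transform of $q$ is the unique solution of (hGP). It is bounded in $\mathcal Y^s$ by Proposition 7(a) and Lemma 8. The solution map is the composition of (3), the flow of Proposition 3, and (2), all of which are continuous. ∎

In this last argument, smallness serves only to bound $E^\mu$ and to keep $|q|$ away from zero. So the argument applies to any constants $c(\mu),\varepsilon_0(\mu)$ that ensure these two properties. As here, the constants in [W] are not explicit.

## 6. Complement: the bilipschitz equivalence

For completeness we also prove the other main result of [W], which was not used above. For $\frac12<s<1$, the product and chain rules in $H^s_{\rm loc}$ follow from (F2), (F3) and density.

**Theorem 9.** *Let $s>\frac12$. Let $q,p\in H^s_{\rm loc}$ satisfy $|q|,|p|\ge\delta>0$, with Madelung transforms $(\rho,v)$ and $(\tilde\rho,\tilde v)$. Assume that either $d^s(q,1),d^s(p,1)<r$, or both transforms lie within $\theta^s$-distance $r$ of $(1,0)$. Then*

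$$
d^s(q,p)\sim\theta^s\big((\rho,v),(\tilde\rho,\tilde v)\big),
$$

*with constants depending only on $s,r,\delta$.*

*Proof. Step 1.* We show that every $f\in H^s_{\rm loc}$ satisfies

$$
d^s(f,1)\sim\|f'\|_{H^{s-1}}+\big\||f|-1\big\|_2. \tag{16}
$$

Let $\chi=\operatorname{sech}$ and $\chi_y=\chi(\cdot-y)$. For real $\sigma$ and $g\in H^\sigma$, Plancherel's theorem in $y$ gives

$$
\int\|\chi_yg\|_{H^\sigma}^2dy=\iint\big(1+(\xi+\zeta)^2\big)^{\sigma}|\hat\chi(\zeta)|^2|\hat g(\xi)|^2d\zeta\,d\xi\sim\|g\|_{H^\sigma}^2. \tag{17}
$$

Conversely, a distribution $g$ with finite left side lies in $H^\sigma$, by duality and the identity $\|\chi\|_2^2\langle g,\varphi\rangle=\int\langle\chi_yg,\chi_y\varphi\rangle dy$.

For $F=\chi_y(f-\lambda)$ we have $F'=\chi_yf'-\tanh(\cdot-y)F$. Hence $\|F\|_{H^\sigma}\sim\|\chi_yf'\|_{H^{\sigma-1}}+\|F\|_{H^{\sigma-1}}$. Applying this for $\sigma=s,s-1,\dots$ gives

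$$
\|F\|_{H^s}\sim\|\chi_yf'\|_{H^{s-1}}+\|F\|_2.
$$

Only the last term on the right depends on $\lambda$, and

$$
\|\chi_y(|f|-1)\|_2\le\inf_{|\lambda|=1}\|F\|_2\le\|\chi_y(f-f(y))\|_2+\|\chi\|_2\,\big||f(y)|-1\big|.
$$

The estimate (6) with $h=1$, which needs only $f'\in H^{-1}$, gives

$$
\int\|\chi_y(f-f(y))\|_2^2\,dy=\int\chi(z)^2\|f(\cdot+z)-f\|_2^2\,dz\lesssim\|f'\|_{H^{-1}}^2.
$$

Squaring, integrating in $y$ and using (17) proves (16).

*Step 2.* Under the first hypothesis, every unit interval contains a point $y$ with $\|\chi_y(q-\lambda)\|_{H^s}<r$ for some $|\lambda|=1$. This bounds $\|q\|_\infty$. By (16) and Lemma 8, applied to $q$ and likewise to $p$, the second hypothesis holds with a larger $r$.

Under the second hypothesis, up to a constant phase, $q^{\pm1}=g_a^{\pm1}(1+u)^{\pm1}$ with $(a,u)$ given by (3). By (F2) and (F3), $q^{\pm1}$ are multipliers on $H^s$ and $H^{s-1}$ with norms at most $C(s,r,\delta)$. The same holds for $p^{\pm1}$.

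*Step 3.* Put $f=q/p$, so that $f'/f=\frac12(\log\rho-\log\tilde\rho)'+i(v-\tilde v)$. Steps 1 and 2 give

$$
d^s(q,p)\sim d^s(f,1)\sim\|f'/f\|_{H^{s-1}}+\big\|\log|f|\big\|_2\sim\|\log\rho-\log\tilde\rho\|_{H^s}+\|v-\tilde v\|_{H^{s-1}}.
$$

Finally, $\|\log\rho-\log\tilde\rho\|_{H^s}\sim\|\rho-\tilde\rho\|_{H^s}$ by (F3), applied to the logarithm and the exponential. ∎

**Remark.** In [W, Theorem 1.6(ii)] the constant in $d^s\lesssim\theta^s$ is printed without dependence on $\delta$. That dependence is necessary. Take $\eta\in C_c^\infty$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Let $\rho=1-(1-\delta^2)\eta$, $\tilde\rho=1-(1-4\delta^2)\eta$ and $v=\tilde v=0$. Then $\theta^s=3\delta^2\|\eta\|_{H^s}$, whereas $d^s\gtrsim\big\||q|-|p|\big\|_2\ge\delta$.
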